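\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{question}[defn]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\Bip}{Bip}

\title{Thin polytopes: Dimension four and lattice width two}
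\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice polytope is thin if its local $h^*$-polynomial is zero. Borger, Kretschmer and Nill classified the thin polytopes of dimension at most $3$. We classify those of dimension $4$. In particular, exactly eight thin $4$-polytopes of lattice width greater than one are maximal. In every dimension $d$ we also determine the spanning thin polytopes of lattice width greater than one. They are the ones that fit into a polytope built from a point by $d$ pyramid and bipyramid operations subject to a parity condition. Hence their lattice volume is at most $2^d$, which is sharp for every even $d$. This also settles the equality case of the Cayley conjecture for spanning polytopes.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the classification of \emph{thin polytopes}, the lattice polytopes whose local $h^*$-polynomial is zero. For simplices the problem was raised by Gelfand, Kapranov and Zelevinsky \cite[11.4.B]{GKZ}. Borger, Kretschmer and Nill \cite{BKN} extended it to all lattice polytopes, solved it up to dimension $3$, and characterized the thin Gorenstein polytopes. Since then, Kurylenko \cite{Kur} has classified the thin $4$-simplices, Knupfer and Nill \cite{KnN} have sharpened the Gorenstein characterization, and large families of thin polytopes of lattice width one have been constructed in \cite{Sel,KuN}.

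We prove two main results. The first is the classification of all thin polytopes of dimension $4$ (Theorem~\ref{thm:4d}). The second holds in every dimension: it describes explicitly the spanning thin polytopes of lattice width at least two (Theorem~\ref{thm:main}). Up to a refinement of the lattice, they are contained in what we call \emph{balanced towers}. So they have lattice volume at most $2^d$, and there are finitely many in each dimension $d$.

\smallskip

The second result is related to the Cayley conjecture, recently proved by Hofscheier and Kurylenko \cite{HK}: a lattice polytope with $\dim(P)>2\deg(P)$ has lattice width one. The simplices $2\Delta_{2s}$ show that the inequality cannot be weakened. Theorem~\ref{thm:main} finds all spanning polytopes with $\dim(P)=2\deg(P)$ and width at least two. For $\deg(P)=1$ this is the exceptional triangle of \cite{BN}, and smooth polytopes in this range were studied in \cite{AM}.

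Our proofs use the iterated circuits of Esterov \cite{Est}, which are Gale dual to the non-splitting flags of \cite{CC}. Averaging fractional parts over circles, as in Proposition~\ref{prop:cost}(1), is also the basic step of \cite{HK}. Most of our work goes into the case where these averages give equality.

\smallskip

The paper is organized as follows. Section~\ref{sec:primer} collects the known results that we need. Section~\ref{sec:towers} introduces towers, lists them up to dimension $3$, and states what we leave open (Questions~\ref{q:nonspanning} and~\ref{q:widthone}). In Section~\ref{sec:circuits} we use iterated circuits to produce interior lattice points. Section~\ref{sec:main} contains the result in arbitrary dimension, and Section~\ref{sec:4d} the classification in dimension $4$. There we also answer both parts of \cite[Question~3.16]{BKN} affirmatively in dimension $4$ (Corollary~\ref{cor:4d}).

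\section{A primer on thin polytopes}\label{sec:primer}

\subsection{Known results}

We follow the notation of \cite{BKN}. Let $P\subset\R^d$ be a $d$-dimensional lattice polytope with $d\ge1$, and let $\intr_\Z(P)$ be the set of lattice points in its relative interior. The polytope $P$ is \emph{hollow} if this set is empty. The \emph{codegree} is the least $k\geq 1$ such that $kP$ is not hollow, and $\deg(P)=d+1-\codeg(P)$. We call $P$ \emph{trivially thin} if $d\ge2\deg(P)$, and \emph{spanning} if its lattice points affinely generate $\Z^d$. A lattice simplex is \emph{empty} if its only lattice points are its vertices. The \emph{group} of a lattice simplex consists of the barycentric coordinates of all lattice points, taken modulo $\Z$.

\begin{thm}[{\cite[Sections 2 and 3]{BKN}}]\label{thm:facts}
The local $h^*$-polynomial $\ell^*_P(t)=\sum_{i=1}^d\ell^*_it^i$ has the following properties.
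\begin{enumerate}
\item We have $\ell^*_i=\ell^*_{d+1-i}\ge0$ and $\ell^*_1=|\intr_\Z(P)|$.
\item We have $h^*_P=\sum_{\emptyset\le F\le P}\ell^*_F\,g_{[F,P)}$. Here $\ell^*_\emptyset=1$, and for $F\neq P$ the toric $g$-polynomial $g_{[F,P)}$ has constant term $1$ and degree less than $(d-\dim F)/2$.
\item A thin polytope remains thin in a coarser lattice containing its vertices. A lattice polytope that is contained in a thin polytope, but not in its boundary, is thin.
\item A lattice simplex is thin if and only if every element of its group has a zero coordinate.
\item Lattice pyramids and trivially thin polytopes are thin. Thin empty $4$-simplices are lattice pyramids.
\end{enumerate}
\end{thm}

The last statement combines \cite[Proposition~3.18]{BKN} with \cite{BBBK}.

\begin{defn}
For $d$-dimensional lattice polytopes $P,Q\subset\R^d$ we write $P\preceq Q$ if some affine automorphism of $\R^d$ maps $\Z^d$ into $\Z^d$ and $P$ into $Q$.
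\end{defn}

If $P\preceq Q$ and $Q$ is thin, then $P$ is thin by (3). The same implication for trivial thinness is clear from the definition. For a given $Q$ there are only finitely many $P\preceq Q$ up to isomorphism.

\subsection{Configurations and high cosets}

Let $V$ be a real vector space of dimension $n$ with a nonzero linear form $\hgt$, the \emph{height}. All lattices in $V$ have full rank and integral heights. A \emph{configuration} is a finite set $A$ of points of height $1$ that spans $V$ and lies in a lattice. It is \emph{Cayley} if some linear form takes exactly the two values $0$ and $1$ on $A$. We put
\[\theta(V):=\frac{n+1}{2}.\]

\begin{defn}
A coset $L\subset V$ of a lattice is \emph{high} for a full-dimensional convex cone $C$ if all points of $L\cap\intr(C)$ have height at least $\theta(V)$.
\end{defn}

To $P$ we attach $A_P:=(P\cap\Z^d)\times\{1\}\subset\R^{d+1}$. Then $P$ is trivially thin if and only if $\Z^{d+1}$ is high for $\cone(A_P)$. If $P$ is spanning, then $A_P$ is Cayley if and only if $P$ has lattice width one.

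\section{Definition, basic properties and examples of towers}\label{sec:towers}

\subsection{Main definition}

For a lattice polytope $T\subset\R^k$ and a point $u\in T\cap\Z^k$, let
\[\Pyr(T,u):=\conv(T\times\{0\},(u,2)),\qquad \Bip(T,u):=\conv(T\times\{0\},(u,1),(u,-1)).\]
We call $(u,2)$, respectively $(u,1)$, the \emph{apex} of the operation.

\begin{defn}
A \emph{tower} is a lattice polytope $T\subset\R^d$ obtained from a point by $d$ such operations. It is \emph{balanced} if $d$ is even and the sum of the $d$ apices lies in $2\Z^d$.
\end{defn}

Every operation doubles the lattice volume, so a $d$-dimensional tower has lattice volume $2^d$. For example, $2\Delta_d$ is a tower, and it is balanced if $d$ is even.

We mostly place a tower $T$ at height $1$ in a space $V$, with lattice $M_T$, and write $\tau_T\in M_T$ for the sum of its apices. Then $T$ is balanced if and only if $\tau_T\in2M_T$. Suppose that $T$ arises from a tower $T'$ in a hyperplane by an operation at $u$ with apex $o$. In the two cases we have
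\[T=\conv(T',o),\quad M_T=M_{T'}+\Z\tfrac{u+o}{2},\qquad\text{or}\qquad T=\conv(T',o,2u-o),\quad M_T=M_{T'}+\Z o.\]

\begin{prop}\label{prop:tower}
Let $T\subset V$ be a tower. Every coset of $M_T$ contains an interior point of $\cone(T)$ of height at most $\theta(V)$. The only high coset is $\frac12\tau_T+M_T$. In particular, balanced towers are trivially thin.
\end{prop}

\begin{proof}
This is clear for a point. Let $T$ arise from $T'$, and put $\theta':=\theta(V)-\frac12$. Let $\varphi$ be the primitive integral form that vanishes on $T'$ and is positive at $o$. The interior points of $\cone(T)$ on the level $\varphi=l$ are
\[a'+\tfrac l2\,o\quad(l>0)\qquad\text{for a pyramid,}\]
\[a'+l\,o\quad(l\ge0)\quad\text{and}\quad a'+|l|(2u-o)\quad(l\le0)\qquad\text{for a bipyramid,}\]
where $a'$ is interior to $\cone(T')$. If the point runs through a coset of $M_T$ on a fixed level, then $a'$ runs through a coset of $M_{T'}$. Take $l\in(0,1]$ for a pyramid and $l\in(-\frac12,\frac12]$ for a bipyramid. By induction we find a point of height at most $\theta'+\frac12$. We find a lower one unless $l=1$, respectively $l=\frac12$, and $a'\in\frac12\tau_{T'}+M_{T'}$. So only $\frac12\tau_T+M_T$ can be high.

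For this coset, $a'$ lies in $\frac12\tau_{T'}+M_{T'}$ on all levels of a bipyramid and on the odd levels of a pyramid. There $\hgt(a')\ge\theta'$. On the even levels of a pyramid, $a'+\frac u2$ lies in $\frac12\tau_{T'}+M_{T'}$, so $\hgt(a')\ge\theta'-\frac12$, while $l\ge2$. In all cases the height is at least $\theta(V)$.
\end{proof}

In particular, the class of $\tau_T$ modulo $2M_T$ depends only on the polytope $T$.

\subsection{Towers of small dimension}

\begin{ex}\label{ex:list}
The only one-dimensional tower is $[0,2]$. The two-dimensional ones are $2\Delta_2$, $D:=\conv(\pm e_1,\pm e_2)$ and $E:=\conv(\pm e_1,2e_2)$. There are nine three-dimensional towers $T_i$. We list them with the sum $t_i$ of their apices modulo $2$.
\[
\begin{array}{c|l|l||c|l|l}
i&\text{vertices of }T_i&t_i&i&\text{vertices of }T_i&t_i\\\hline
1&0,\ 2e_1,\ 2e_2,\ 2e_3&0&6&-e_1,\ \pm e_2,\ e_1\pm e_3&e_2+e_3\\
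2&0,\ 2e_1,\ 2e_2,\ e_1\pm e_3&e_1+e_3&7&-e_1\pm e_2,\ e_1\pm e_3&e_1+e_2+e_3\\
3&2e_1,\ 2e_2,\ \pm e_3&e_3&8&-e_1,\ e_1-e_2,\ e_1+e_2\pm e_3&e_1+e_3\\
4&\pm e_1,\ \pm e_2,\ \pm e_3&e_1+e_2+e_3&9&0,\ 2e_1,\ 2e_2,\ e_1+2e_3&e_1\\
5&\pm e_1,\ \pm e_2,\ 2e_3&e_1+e_2&&&
\end{array}
\]
Indeed, running through the lattice points of the three polygons up to symmetry gives the following isomorphism types.
\[
\begin{array}{c|cc|cc|cccc}
&(2\Delta_2,0)&(2\Delta_2,e_1)&(D,0)&(D,e_1)&(E,e_1)&(E,0)&(E,e_2)&(E,2e_2)\\\hline
\Pyr&T_1&T_9&T_5&T_2&T_9&T_3&T_8&T_3\\
\Bip&T_3&T_2&T_4&T_6&T_8&T_5&T_6&T_7
\end{array}
\]
We define the four-dimensional polytopes
\[\widehat T_i:=\conv(T_i\times\{0\},(t_i,2)).\]
The last operation of a balanced tower is a pyramid, since otherwise the last coordinate of the sum of the apices is odd. So every balanced tower of dimension $4$ is isomorphic to some $\widehat T_i$.

We have $\widehat T_9\cong\widehat T_3$, as both consist of two copies of $2\Delta_2$ with a vertex of one placed at the midpoint of an edge of the other. The polytopes $\widehat T_1,\dots,\widehat T_8$ have lattice volume $16$ and lattice width $2$, and they are pairwise non-isomorphic. The first three are balanced towers, with $15$, $11$, $11$ lattice points and $5$, $6$, $5$ vertices. The other five have $8$ lattice points, and $T_i$ is their only facet that is not hollow. These facets are an octahedron, a pyramid over a quadrilateral, a bipyramid over a triangle, and two tetrahedra. The interior points of the tetrahedra have barycentric coordinates $(\frac14,\frac14,\frac14,\frac14)$ and $(\frac12,\frac14,\frac18,\frac18)$.
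\end{ex}

\subsection{What remains open?}

We will see that $\widehat T_4,\dots,\widehat T_8$ are thin. They are not spanning and not trivially thin, so the hypothesis of Theorem~\ref{thm:main} cannot simply be dropped. They do satisfy its volume bound.

\begin{question}\label{q:nonspanning}
Does every thin $d$-polytope of lattice width at least two have lattice volume at most $2^d$?
\end{question}

We prove this for spanning polytopes and for $d\le4$, but not in general. In dimension $d\ge5$ we also give no classification in width one.

\begin{question}\label{q:widthone}
Let $P$ be spanning with $d=2\deg(P)$, and suppose that no lattice projection of $P$ to a smaller dimension has the same codegree. Is $P\preceq T$ for a balanced tower $T$, even if $P$ has width one?
\end{question}

\section{Iterated circuits and interior points}\label{sec:circuits}

\subsection{Iterated circuits}

Let $A\subset V$ be a configuration, and let $U\neq0$ be a subspace spanned by points of $A$.

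\begin{defn}
A \emph{step} over $U$ is a set $F\subseteq A\setminus U$ that is minimally dependent modulo $U$ and whose relation has nonzero coefficient sum. We normalize the relation as
\[\mu:=\sum_{x\in F}k_xx\in U,\qquad\sum_{x\in F}k_x=1.\]
An \emph{iterated circuit} is a set $B=\{v\}\cup F_1\cup\dots\cup F_s\subseteq A$, where $s\geq 0$ and each $F_t$ is a step over the span of $v,F_1,\dots,F_{t-1}$. A subspace is \emph{reachable} if it is spanned by an iterated circuit.
\end{defn}

The $k_x$ are nonzero rational numbers. Since $\hgt(\mu)=1$, a step is linearly independent in $V$.

\begin{lem}\label{lem:step}
If $A$ is not Cayley and $U\ne V$, then there is a step over $U$. Hence $V$ is spanned by an iterated circuit starting at any given point of $A$.
\end{lem}

\begin{proof}
Otherwise all linear relations modulo $U$ among the points of $A\setminus U$ have coefficient sum zero. Then some linear form is $0$ on $U$ and $1$ on $A\setminus U$.
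\end{proof}

\subsection{Rounding}

Write $\{y\}$ for the fractional part of $y\in\R$, and put
\[[y]:=\begin{cases}1&\text{if }y\in\Z_{\ge1},\\ \{y\}&\text{otherwise.}\end{cases}\]
The \emph{cost} of a representation $a=\sum_{x\in B}m_xx$ with real coefficients is $\sum_x[m_x]$. It is the height of the \emph{rounding} $e:=\sum_x[m_x]x$. If $[m_x]=0$, then $m_x\le0$. Therefore
\begin{equation}\label{eq:round}
e\in a+\Z B\qquad\text{and}\qquad e\in\varepsilon a+\cone(B)\quad\text{for all small }\varepsilon>0.
\end{equation}
In particular, if $a$ is interior to a convex cone containing $B$, then so is $e$.

\begin{prop}\label{prop:cost}
Let $B$ be an iterated circuit spanning $V$. There is a polynomial $Q_B$ of degree at most two on the hyperplane $\hgt=\theta(V)$, whose quadratic part is nondegenerate on $\ker(\hgt)$, such that the following holds for all $a\in V$.
\begin{enumerate}
\item Some representation of $a$ has cost at most $\theta(V)$.
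\item If no representation has cost less than $\theta(V)$, then $\hgt(a)\ge\theta(V)$, and equality implies $Q_B(a)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $B=\{v\}$ take $Q_B=0$. Otherwise let $F$ be the last step, $B':=B\setminus F$, $U:=\lin(B')$ and $\delta:=|F|-1$. Then $\theta(V)=\theta(U)+\delta/2$. Write, uniquely,
\[a=a'+\sum_{x\in F}\alpha_xx\qquad\text{with }a'\in U\text{ and }\sum_x\alpha_x=\frac\delta2.\]
With the Bernoulli polynomial $b_2(y)=y^2-y+\frac16$, define
\[Q_B(a):=Q_{B'}(a')+\sum_{x\in F}\frac{b_2(\alpha_x)}{k_x}-\frac16.\]
The form $\sum_x\alpha_x^2/k_x$ is nondegenerate on the space $\sum_x\alpha_x=0$, because $\sum_xk_x\ne0$. By induction the quadratic part of $Q_B$ is nondegenerate.

A representation of $a$ consists of the coefficients $\alpha_x+k_x\sigma$ on $F$, for some $\sigma\in\R$, and a representation of $a'-\sigma\mu$ by $B'$. Let $E(\sigma):=\sum_x[\alpha_x+k_x\sigma]$. If $E(\sigma)<\delta/2$ for some $\sigma$, then by induction $a$ has a representation of cost less than $\theta(V)$, and we are done.

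So assume $E\ge\delta/2$. As $E(\sigma)\equiv\delta/2+\sigma$ modulo $\Z$, we have $E(\sigma)\ge\delta/2+\{\sigma\}$. Outside a discrete set both sides are periodic and piecewise linear with mean value $(\delta+1)/2$, so they agree there. Let $\nu(\sigma)$ be the left limit of $E$ at $\sigma$ minus $E(\sigma)$. Explicitly,
\[\nu(\sigma)=\#\{x: k_x>0,\ \alpha_x+k_x\sigma\in\Z_{\le0}\}-\#\{x: k_x<0,\ \alpha_x+k_x\sigma\in\Z_{\ge1}\}.\]
By what we have shown, $\nu$ is bounded above by the indicator function of $\Z$. It equals this function for $\sigma\ll0$, where $E$ is right continuous, and it vanishes for $\sigma\gg0$. Let $j\in\Z$ be maximal with $\nu(j)=1$. Then $E(j)=\delta/2$, and (1) follows by induction.

Summing geometric series gives, for small $s>0$,
\begin{align*}
\sum_\sigma\nu(\sigma)e^{s\sigma}&=\sum_{x\in F}\frac{e^{-s\alpha_x/k_x}}{1-e^{-s/k_x}}=\frac1s+\frac12+\frac s2\sum_{x\in F}\frac{b_2(\alpha_x)}{k_x}+O(s^2),\\
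\sum_{\sigma\in\Z,\ \sigma\le j}e^{s\sigma}&=\frac1s+\frac12+j+\frac s2\,b_2(-j)+O(s^2).
\end{align*}
The second series minus the first is a finite sum of exponentials with nonnegative coefficients. Hence $j\ge0$. If $j=0$, the two series agree, so $\sum_xb_2(\alpha_x)/k_x=\frac16$.

Under the hypothesis of (2), no representation of $a'-j\mu$ has cost less than $\theta(U)$. Therefore $\hgt(a)=\delta/2+j+\hgt(a'-j\mu)\ge\theta(V)+j$. Equality in (2) forces $j=0$ and $Q_{B'}(a')=0$, and thus $Q_B(a)=0$.
\end{proof}

Together with \eqref{eq:round} this gives the following.

\begin{cor}\label{cor:cover}
Let $B$ be an iterated circuit spanning $V$.
\begin{enumerate}
\item Every coset of $\Z B$ contains an interior point of $\cone(B)$ of height at most $\theta(V)$.
\item Let $L$ be a coset of a lattice containing $B$, and let $L$ be high for a cone $C\supseteq B$. Then $Q_B$ vanishes at all points of $L\cap\intr(C)$ of height $\theta(V)$.
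\end{enumerate}
\end{cor}

\subsection{Cones containing a line}

Let $\beta_B$ be the symmetric bilinear form of the quadratic part of $Q_B$, and let $v$ be the first point of $B$. For $w\in\ker(\hgt)$ put $\zeta_w(y):=\beta_B(w,y-\hgt(y)v)$. The linear form $\zeta_w$ is a multiple of $\hgt$ only if $w=0$.

We use Lov\'asz's theorem \cite{Lov,BCCZ}. Every full-dimensional convex set without interior lattice points is contained in a maximal one. A maximal one is the sum of a polytope and a rational subspace, and each of its facets has a lattice point in its relative interior.

\begin{prop}\label{prop:lines}
Let $A$ be a configuration in a lattice $M$, and let $B\subseteq A$ be an iterated circuit spanning $V$. Let $\Omega$ be a finite set of points of height $1$, and let $0\ne W\subseteq\ker(\hgt)$ be a subspace. Suppose that a coset $L$ of $M$ is high for $D:=\cone(A\cup\Omega)+W$.

Then there are a subspace $W'$ with $W\subseteq W'\subseteq\ker(\hgt)$, of dimension $c$ say, a partition of $A$ into non-empty sets $A_0,\dots,A_c$, and linear forms $z_0,\dots,z_c$ with the following properties.
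\begin{enumerate}
\item The form $z_i$ is $1$ on $A_i$ and $0$ on $A\setminus A_i$. It is nonnegative on $D$, zero on $W'$ and integral on $M$.
\item There is a decomposition $V/W'=V_0\oplus\dots\oplus V_c$ such that every $y\in D$ with $z_j(y)=0$ for all $j\ne i$ maps into $V_i$.
\item For $w\in W$ the form $\zeta_w$ is constant on each $A_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\theta:=\theta(V)$. By Corollary~\ref{cor:cover}(1), the heights of $L$ form the set $\theta+\Z$. Apply Lov\'asz's theorem to the slice of $D$ at height $\theta-1>0$. We obtain linear forms $\varphi_j\ge0$ on $D$, one for each facet, whose common kernel $W'\subseteq\ker(\hgt)$ is rational and contains $W$. There are $\kappa_j>0$ with $\hgt=\sum_j\kappa_j\varphi_j$. The coset $L$ is high for the cone $C$ on which all $\varphi_j$ are nonnegative. For each $j$ there is a point $a_j\in L$ of height $\theta-1$ at which $\varphi_j$ vanishes and all other $\varphi_l$ are positive.

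Let $S$ be the set of points of height $\theta$ in $L\cap\intr(C)$, and let $\Sigma_j:=\{b\in A:\varphi_j(b)>0\}$. Then $a_j+\Sigma_j\subseteq S$. The polynomial $Q_B$ vanishes on $S$, and $S$ is invariant under translation by $W'\cap M$. Hence for $w\in W'$ the form $\zeta_w$ is constant on $S$, and therefore on each $\Sigma_j$.

Consider the equivalence relation on the indices $j$ generated by $\Sigma_j\cap\Sigma_l\neq\emptyset$, with classes $J_0,\dots,J_c$. Put
\[A_i:=\bigcup_{j\in J_i}\Sigma_j,\qquad z_i:=\sum_{j\in J_i}\kappa_j\varphi_j.\]
This gives (3), and (1) except for integrality. The spaces $\lin\{\varphi_j:j\in J_i\}$ have disjoint supports on $A$, so the dual space of $V/W'$ is their direct sum. The dual decomposition satisfies (2). The forms $\hgt$ and $\zeta_w$ for $w\in W'$ lie in the span of the $z_i$, so $\dim W'\le c$.

For the reverse inequality, let $F$ be a step of $B$, and suppose that $F$ meets a set $A_i$ not met by the earlier points of $B$. Projecting the relation of $F$ to $V_i$ shows that $\sum_{x\in F\cap A_i}k_xx\in W'$. This vector has height $0$, while $\sum_xk_x=1$, so these new sets $A_i$ do not cover $F$. As $F$ is minimally dependent, the resulting vectors are linearly independent modulo the earlier points. Since $B$ meets every $A_i$, we obtain $c$ independent vectors in $W'$.

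Thus $\dim W'=c$, and each $z_i$ is a linear combination of $\hgt$ and the $\zeta_w$. So $z_i$ is constant on $S$. By Corollary~\ref{cor:cover}(1), the set $S$ meets every coset of $\Z A$ in $L$. As $z_i$ is integral on $\Z A$, it is integral on $M$.
\end{proof}

\subsection{From thin to trivially thin}

\begin{prop}\label{prop:trivial}
If $P$ is thin and $A_P$ is not Cayley, then $P$ is trivially thin.
\end{prop}

\begin{proof}
Put $A:=A_P$, $M:=\Z^{d+1}$ and $C:=\cone(A)$. Suppose that $a\in M\cap\intr(C)$ has height at most $(d+1)/2$. By Lemma~\ref{lem:step} and Corollary~\ref{cor:cover}(1), there is an interior point $a'\in-a+\Z A$ of height at most $(d+2)/2$. After adding points of $A$ to $a'$, we may assume $\hgt(a+a')=d+1$.

For $f=\sum_{b\in A}c_bx^b$ and a linear form $\lambda$, put $f_\lambda:=\sum_b\lambda(b)c_bx^b$. Let $J\subset\C[C\cap M]$ be the ideal spanned by the interior monomials, graded by height. For generic $f$, the polynomial $\ell^*_P$ is the Hilbert series of the image of $J$ in $\C[C\cap M]/(f_\lambda:\lambda\in V^*)$, by \cite[Proposition~5.5]{BM}. As $P$ is thin, $x^a$ lies in the ideal of the $f_\lambda$. Hence $x^{a+a'}\in\sum_\lambda f_\lambda J_d$.

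Choose a generic point $p$ of height $1$ and a generic basis $\lambda_1,\dots,\lambda_d$ of $p^\perp$, and put $f_i:=f_{\lambda_i}$. Then $f,f_1,\dots,f_d$ span the space of all $f_\lambda$. Fix $v\in A$, and view all polynomials as functions on the $d$-dimensional torus $x^v=1$, with invariant volume form $\omega$. Suppose that no restriction of $f$ to a proper face of $P$ defines a singular hypersurface in the torus. Since $p$ is generic, the $f_i$ then have no common zero at infinity, so they have finitely many common zeros. If $f$ vanishes at none of them, we define, for $h\in J_{d+1}$,
\[\rho_f(h):=\sum_{f_1=\dots=f_d=0}\operatorname{Res}\frac{(h/f)\,\omega}{f_1\cdots f_d}.\]
This functional vanishes on $f_iJ_d$. It vanishes on $fJ_d$ by the toric Euler--Jacobi formula \cite{Kho,CD}: the residues of $g\,\omega/(f_1\cdots f_d)$ add up to zero if $g$ is supported in the interior of $dP$. Hence $\rho_f(x^{a+a'})=0$ for generic $f$, and by continuity whenever $\rho_f$ is defined.

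A configuration that is not Cayley is not dual defective \cite{Est,FI}. So the polynomials $f$ that are singular in the torus are dense in an irreducible hypersurface. Let $f^\circ$ be a generic point of it. By biduality \cite[Chapter~1]{GKZ}, the singular points of $f^\circ$ are nondegenerate, and they form one orbit under the character group of $M/\Z A$. The tangent hyperplane at $f^\circ$ has the coefficients $x^b\ne0$, where $x$ is a singular point. So the hypersurface is not a cylinder in any coordinate direction, and $f^\circ$ satisfies the condition on the proper faces.

Now let $f=f^\circ+tx^v$ with $t\to0$. The common zeros of the $f^\circ_i$ at which $f^\circ$ vanishes are the singular points of $f^\circ$, and they are simple zeros. Near each of them the $f_i$ have one common zero, at which $f=t+O(t^2)$. Its contribution to $\rho_f(x^{a+a'})$ is $\gamma/t+O(1)$ with $\gamma\ne0$. The constant $\gamma$ is the same along the orbit, because $a+a'\in\Z A$. The total contribution of the other zeros stays bounded. So $\rho_f(x^{a+a'})\ne0$ for small $t\ne0$, a contradiction.
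\end{proof}

\section{Characterization of thin spanning polytopes of width at least two}\label{sec:main}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $P$ be a spanning lattice polytope of lattice width at least two. More generally, let $P$ be a lattice polytope of positive dimension such that $A_P$ is not Cayley. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $P$ is thin,
\item $P$ is trivially thin,
\item $P\preceq T$ for a balanced tower $T$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:volume}
A spanning thin $d$-polytope of lattice width at least two has even dimension, degree $d/2$, lattice width two, and lattice volume at most $2^d$. The volume equals $2^d$ if and only if the polytope is a balanced tower. In each dimension there are only finitely many such polytopes.
\end{cor}

Here the degree is at least $d/2$ by Corollary~\ref{cor:cover}(1), and the other statements follow from (iii). For spanning simplices this confirms Kurylenko's conjectures \cite{Kur} that thin simplices of width at least two are finite in number in each even dimension and do not exist in odd dimension.

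The induction forces us to allow cosets of order two.

\begin{thm}\label{thm:coset}
Let $A$ be a configuration in a lattice $M\subset V$ that is not Cayley. Let $L$ be a coset of $M$ with $2L\subseteq M$ that is high for $\cone(A)$. Then there is a tower $T\subset V$ with
\[A\subset T,\qquad M\subseteq M_T,\qquad L\subseteq\tfrac12\tau_T+M_T.\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i) $\Rightarrow$ (ii) is Proposition~\ref{prop:trivial}. For (ii) $\Rightarrow$ (iii) apply Theorem~\ref{thm:coset} with $L=M=\Z^{d+1}$. Then $0\in\frac12\tau_T+M_T$, so $T$ is balanced. Finally, (iii) $\Rightarrow$ (i) follows from Proposition~\ref{prop:tower}.
\end{proof}

For the rest of this section let $A$, $M$ and $L$ be as in Theorem~\ref{thm:coset}, with $\dim V\ge2$.

\subsection{The last step}

Let $U$ be maximal among the reachable subspaces different from $V$. Put $G:=A\cap U$, and let $B\subseteq G$ be an iterated circuit spanning $U$. By maximality, every step over $U$ spans $V/U$. Fix a step $F$, with coefficients $k_x$ and point $\mu$, and put $\delta:=\dim V/U=|F|-1$. For $x\in F$ let
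\[A_x:=A\cap(x+U),\qquad W_x:=\lin(A_x-x).\]
Write $\psi(y):=\{y\}-\frac12$.

Let $F\subseteq F'\subseteq A\setminus U$, and let $a\in L$ satisfy $a\equiv\sum_{x\in F'}m_xx$ modulo $U$, with no $m_x$ an integer. We claim that
\begin{equation}\label{eq:bounds}
\frac\delta2\le\sum_{x\in F'}\{m_x\}\le|F'|-\frac\delta2.
\end{equation}
By Corollary~\ref{cor:cover}(1), there is a point $e$ in the relative interior of $\cone(B)$ with $\hgt(e)\le\theta(U)$ and $e+\sum_x\{m_x\}x\in L$. This sum is interior to $\cone(A)$, which gives the lower bound. The upper bound is the lower bound for $-a\in L$.

Introduce an extra index $*$ with $k_*:=-1$ and $m_*:=\delta/2-\sum_{x\in F'}m_x$. If $m_*\notin\Z$ as well, then \eqref{eq:bounds} gives
\begin{equation}\label{eq:psi}
\sum_{x\in F'\cup\{*\}}\psi(m_x)=\begin{cases}0&\text{if }F'=F,\\ \pm\frac12&\text{if }|F'|=|F|+1.\end{cases}
\end{equation}

\begin{lem}\label{lem:classes}
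We have $A\setminus U=\bigcup_{x\in F}A_x$, and $\sum_{x\in I}k_x\ne0$ for every non-empty $I\subseteq F$.
\end{lem}

\begin{proof}
Suppose that $e\in A\setminus U$ lies in no $A_x$. Modulo $U$ there is a unique relation $(c_y)$ on $F\cup\{e\}$ with $c_e=1$ and coefficient sum zero. Its support $Z$ has at least three elements. Put $k_e:=0$. The ratios $k_y/c_y$ for $y\in Z$ are distinct, since otherwise some relation $k+tc$ would be supported on a step with at most $\delta$ elements.

Apply \eqref{eq:psi} to the coefficients $m_y+k_y\sigma+c_yt$, and average the square over $(\sigma,t)$. The terms indexed by $Z$ have mean square $\frac1{12}$. The sum of the other terms is a function $h(\sigma)$ of mean zero. These $|Z|+1$ functions have disjoint Fourier supports, so
\[\frac14=\frac{|Z|}{12}+\|h\|^2.\]
Hence $Z=\{e,x,y\}$ and $h=0$. The slope of $h$ is $-k_x-k_y$. So $k_x+k_y=0$, and $e\equiv(1-s)x+sy$ modulo $U$ for some $s\ne0,1$.

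Suppose that another such point $e'$ belongs to a pair $\{x,y'\}$ with $y'\ne y$. Replacing $y$ by $e$ gives a step in which $x$ has coefficient $k_x/s$ and $y'$ has coefficient $k_{y'}=-k_x$. The result above, applied to this step and $e'$, gives $s=1$, a contradiction. So any two of the pairs that occur are equal or disjoint. The linear form that is $1$ on $x$ and $y$, and $0$ on $U$ and the rest of $F$, therefore takes only the values $0$ and $1$ on $A$. As $A$ is not Cayley, this proves the first claim.

For the second claim, if $\sum_{x\in I}k_x=0$, use the form that is $1$ on $I$ and $0$ on $U$ and $F\setminus I$.
\end{proof}

Consider the compact group
\[\mathcal G:=\Big\{g\in(\R/\Z)^F:\sum_xg_xx\in M+U\Big\},\]
with the characters $\chi_x(g):=g_x$ and $\chi_*:=-\sum_{x\in F}\chi_x$. Its identity component is the circle of all $(k_x\sigma)_x$. Fix a point of $L$ congruent to $\sum_x\alpha_xx$ modulo $U$, and put $\alpha_*:=\delta/2-\sum_x\alpha_x$. Modulo $\Z$, the coefficient vectors of the points of $L$ are exactly the vectors $(\alpha_x+\chi_x(g))_x$ with $g\in\mathcal G$.

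We regard each $x\in F\cup\{*\}$ as a \emph{cluster} with character $\chi_x$, phase $\alpha_x\in\R/\Z$ and weight $k_x$. Two disjoint clusters with the same character $\chi$ and with phases $\alpha$ and $\alpha+\frac12$ may be \emph{merged}. They have equal weights, and their union is a cluster with character $2\chi$, phase $2\alpha$ and twice that weight.

\begin{lem}\label{lem:tree}
There is an $r\in F\cup\{*\}$ such that all other elements can be merged into one cluster. Its character and phase are the negatives of those of $r$.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, the sum of $\psi(\alpha+\chi)$ over all clusters vanishes almost everywhere on $\mathcal G$. Merging preserves this, because $\psi(y)+\psi(y+\frac12)=\psi(2y)$. Since $2L\subseteq M$, the vector $\gamma:=(2\alpha_x)_{x\in F}$ lies in $\mathcal G$. Every cluster satisfies $2\alpha=\chi(\gamma)$, and merging preserves this as well.

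Take a cluster whose weight has minimal absolute value, with character $\chi$. Only the clusters with character $\pm\chi$ contribute to the Fourier coefficient of the sum at $\chi$. If $-\chi$ does not occur, then the numbers $e^{2\pi i\alpha}$ of the clusters with character $\chi$ add up to zero. They all have the same square, so two of these clusters can be merged.

Repeating this, we arrive at two clusters with opposite characters. Their weights add up to zero. By Lemma~\ref{lem:classes}, no proper non-empty subset of $F\cup\{*\}$ has total weight zero, so the two clusters cover $F\cup\{*\}$. If both came from merging, a half of one and a half of the other would form such a subset. So one of them is a single element $r$. The vanishing of the sum gives the statement on the phases.
\end{proof}

We call $r$ the \emph{root}. If $r=*$, all $k_x$ with $x\in F$ are positive. If $r\in F$, then $k_r\ge2$ is a power of two and all other $k_x$ are negative.

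\subsection{The sets $A_x$}

Call $a\in L$ \emph{reduced} if $a=a'+\sum_{x\in F}\rho_xx$ with $a'\in U$ and $\sum_x\rho_x=\delta/2$, where $\rho_x\in[0,1)$ for $k_x>0$ and $\rho_x\in(0,1]$ for $k_x<0$. Let $a'+\sum_xm_xx$ be any point of $L$ with $a'\in U$ and $m_*\in\Z$. Replacing $m_x$ by $\lim_{\sigma\downarrow0}\{m_x+k_x\sigma\}$ gives a reduced point with the same $a'$, by \eqref{eq:psi}. Put
\[\Omega:=\Big\{\sum_{x\in F}k_xb_x: b_x\in A_x\Big\}\subset U.\]

\begin{lem}\label{lem:project}
Let $a$ be reduced, and let $W$ be the sum of the $W_x$ with $\rho_x>0$. Then the coset $a'+(M\cap U)$ is high for the cone $D:=\cone(G\cup\Omega)+W$ in $U$.
\end{lem}

\begin{proof}
Suppose that a point $a''$ of this coset is interior to $D$ and has height less than $\theta(U)$. Let $\hat x$ be the barycenter of $A_x$. The point $a^*:=a''-\sum_x\rho_x(\hat x-x)$ is interior to $D$ and has the same height. By Proposition~\ref{prop:cost}(2), it has a rounding $e'$ with respect to $B$ of height less than $\theta(U)$. Then $e:=e'+\sum_x\rho_x\hat x$ lies in $L$ and has height less than $\theta(V)$.

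If $\rho_x=0$, then $k_x>0$. So $a^*$ is a linear combination of $A$ with positive coefficients on $G$ and on all $A_x$ with $\rho_x=0$. By \eqref{eq:round} with small $\varepsilon$, the point $e$ is a combination of all of $A$ with positive coefficients. This is impossible, as $L$ is high.
\end{proof}

Let $\pi:V\to U$ be the linear projection with $\pi(x)=\mu$ for all $x\in F$. It preserves heights. Put
\[\Lambda:=\pi(M),\qquad L':=\pi(L)-\tfrac\delta2\mu.\]
Then $L'$ is a coset of $\Lambda$ with $2L'\subseteq\Lambda$. It is the union of the cosets $a'+(M\cap U)$ for reduced points $a$. If $r\in F$, Lemma~\ref{lem:project} therefore shows that
\begin{equation}\label{eq:Lprime}
L'\text{ is high for }\cone(G\cup\Omega)+\sum_{x\in F\setminus\{r\}}W_x.
\end{equation}
If $r=*$, then
\begin{equation}\label{eq:zero}
\text{for each }y\in F\text{ there is a reduced point with }\rho_y=0\text{ and }\rho_x>0\text{ for }x\ne y.
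\end{equation}
To see this, vary the coefficients $m_x+k_x\sigma$ until the one of $y$ is an integer. At this moment the term of $y$ in \eqref{eq:psi} jumps down, and only the term of $*$ can jump up. So the coefficient of $*$ is an integer, and no further coefficient is.

\begin{lem}\label{lem:single}
If $r\in F$ or $\delta\ge2$, then $A_x=\{x\}$ for all $x\in F\setminus\{r\}$.
\end{lem}

\begin{proof}
Suppose that $W_x\ne0$ for some $x\ne r$.

First let $r\in F$. Apply Proposition~\ref{prop:lines} to $G$ and \eqref{eq:Lprime}, and put $z:=z_0$. This form is integral on $\Lambda$ and takes values in $[0,1]$ on $\Omega$. For $b\in A_r$, both $\mu$ and $\mu+k_r(b-r)$ lie in $\Omega$. As $k_r\ge2$ and $b-r\in\Lambda$, we get $z(b-r)=0$. So $z\circ\pi$ equals $z(\mu)\in\{0,1\}$ on $A\setminus U$, and $A$ is Cayley.

Now let $r=*$ and $\delta\ge2$. Choose distinct $y,y'\in F\setminus\{x\}$ and $0\neq w\in W_x$. By \eqref{eq:zero} and Lemma~\ref{lem:project}, we can apply Proposition~\ref{prop:lines} twice, once omitting $W_y$ and once omitting $W_{y'}$. The form $\zeta_w$ is not constant on $G$, and each of its level sets is a union of parts in both partitions. So the indicator function of one level set extends to a linear form $z$ on $U$ that vanishes on $W_{x'}$ for all $x'\in F$. It is integral on $M\cap U$, and $0\le z(\mu)\le1$.

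Let $k$ be the smallest weight in $F$. Then $\mu/k\in M\cap U$, so $z(\mu)\in k\Z$. The clusters that are successively merged with an element of weight $k$ are disjoint and have weights $k,2k,\dots,\frac12$. Hence $z(\mu)=\sum_{x'\in I}k_{x'}$ for some $I\subseteq F$. Extend $z$ to $V$ by $1$ on $I$ and $0$ on $F\setminus I$. This again shows that $A$ is Cayley.
\end{proof}

The conclusion can fail if $r=*$ and $\delta=1$. An example is the hyperplane through the middle square of $2\Delta_3$. We avoid this case by choosing $U$ well.

\begin{lem}\label{lem:choice}
One can choose $U$ and $F$ such that $A_x=\{x\}$ for all $x\in F\setminus\{r\}$.
\end{lem}

\begin{proof}
Call a reachable subspace $R\ne V$ a \emph{stem} if $R\cap\lin(A\setminus R)$ has dimension at most one. The line through a point of $A$ is a stem. Choose a maximal stem $R$, and choose $U\supseteq R$. By Lemma~\ref{lem:single}, we may assume that $F=\{x,y\}$, $k_x=k_y=\frac12$ and $W_x\ne0$.

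\smallskip
\emph{Step 1: a projection onto a dilated simplex.} By \eqref{eq:zero} and Lemma~\ref{lem:project}, Proposition~\ref{prop:lines} applies with $W=W_x$. It gives forms $z_0,\dots,z_c$ on $U$ with $c\ge\dim W_x$. Extend them to $V$ so that they vanish on $A_x$. For $b\in A_y$ the numbers $z_i(b)=z_i(x+b)$ are nonnegative integers with sum $2$. As $A$ is not Cayley, each $z_i$ takes the value $2$ at some point of $A_y$. These points are affinely independent, so $\dim W_y\ge c\ge1$.

Exchanging the roles of $x$ and $y$, we get forms $z'_0,\dots,z'_{c'}$ with $\dim W_x\ge c'\ge\dim W_y$. So $c=c'=\dim W_x=\dim W_y$. In particular, $W'=W$ in both applications of the proposition, and the points just found affinely span $A_y$ and $A_x$.

Denote all $2c+2\geq 4$ forms by $z_p$ and the corresponding points by $o_p$. Thus $z_p(o_p)=2$, and $z_p(o_q)=0$ for $q\ne p$. Every other point of $A$ lies in one of the sets
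\[A_{pq}:=\{b\in A: z_p(b)=z_q(b)=1\},\qquad p\ne q.\]

\smallskip
\emph{Step 2: a direct sum.} Let $O$ be the span of the $o_p$, and let $K$ be the common kernel of the $z_p$, so that $V=O\oplus K$. Put $e_{pq}:=(o_p+o_q)/2$ and $K_{pq}:=\lin(A_{pq}-e_{pq})\subseteq K$. We claim that
\[K=\bigoplus K_{pq}.\]
Since $A_x\cup A_y\subset O$, only pairs consisting of some $z_i$ and some $z'_j$ contribute. We write $ij$ for such a pair. Both $A_{ij}$ and $e_{ij}\in\Omega$ map into the summand $V_i$ of $U/W_x$ given by Proposition~\ref{prop:lines}(2). As $W_x\subseteq O$ meets $K$ trivially, the spaces $\sum_jK_{ij}$ for different $i$ are independent. By symmetry the same holds with $i$ and $j$ exchanged, and the claim follows.

Let $\Gamma$ be the graph on the indices $p$ whose edges are the pairs with $A_{pq}\ne\emptyset$. It is connected, since otherwise half the sum of the $z_p$ over a component would show that $A$ is Cayley.

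\smallskip
\emph{Step 3: reachable subspaces.} For a connected subgraph $\Gamma'$, let $R(\Gamma')$ be spanned by the $o_p$ for its vertices and the $A_{pq}$ for its edges. We show that $R(\Gamma')$ is reachable.

The configuration $A_{pq}\cup\{e_{pq}\}$ in $\R e_{pq}+K_{pq}$ is not Cayley. Otherwise we could choose the form to vanish at $e_{pq}$, and extend it by zero on $O$ and on the other summands of $K$. By Lemma~\ref{lem:step}, there is an iterated circuit $\{e_{pq}\}\cup F_1\cup\dots\cup F_s$ spanning $\R e_{pq}+K_{pq}$, with all $F_t\subseteq A_{pq}$.

Start with one point $o_p$, and add the edges of $\Gamma'$ one at a time, keeping the graph connected. If both ends of the edge $pq$ are present already, use the steps $F_1,\dots,F_s$. If $q$ is new, replace the first step by $F_1\cup\{o_q\}$. This is a step because $2e_{pq}-o_q=o_p$. If $q$ is new and $K_{pq}=0$, use the step $\{e_{pq},o_q\}$.

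\smallskip
\emph{Step 4: the position of $R$.} Take an iterated circuit spanning $R\subseteq U$, and let its first point lie in $A_{p_0q_0}$. We claim that all of its points do. Otherwise consider the first step that leaves $A_{p_0q_0}$, and split its relation into partial sums over the sets $A_{pq}$. By Step 2, each partial sum with $pq\ne p_0q_0$ is a multiple of $e_{pq}$. It is nonzero, because the step is linearly independent. These partial sums add up to a multiple of $e_{p_0q_0}$, so there are at least two of them. Hence $\dim(R\cap O)\ge2$. But $O\subseteq\lin(A\setminus R)$, so $R$ is not a stem, a contradiction.

\smallskip
\emph{Step 5: a better choice of $U$.} Suppose that $K_{pq}\ne0$ for an edge $pq\ne p_0q_0$. Delete this edge, and let $\Gamma'$ be the component containing $p_0q_0$. Then $R(\Gamma')$ is a proper reachable subspace that strictly contains $R$. The span of the remaining points of $A$ meets it inside $\R e_{pq}$ if $pq$ is not a bridge. If $pq$ is a bridge and $p\in\Gamma'$, it meets it inside $\R o_p$. So $R(\Gamma')$ is a stem, contradicting the choice of $R$.

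Hence $K=K_{p_0q_0}$. A spanning tree of $\Gamma$ through the edge $p_0q_0$ has a leaf $q\notin\{p_0,q_0\}$. Then $R(\Gamma-q)=\ker z_q$ is a reachable hyperplane. For an edge $pq$, the set $\{e_{pq},o_q\}$ is a step over it with coefficients $2$ and $-1$. So the root of this step is not $*$, and Lemma~\ref{lem:single} applies to $U=\ker z_q$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
If $\dim V=1$, then $A$ is a point and $L=M$. Otherwise choose $U$ and $F$ as in Lemma~\ref{lem:choice}, and consider the merging process of Lemma~\ref{lem:tree}.

\smallskip
\emph{Case 1: two single elements $x,y\in F$ are merged with each other.} Let $\varphi$ be the linear form with $\varphi(x)=1$ and $\varphi(y)=-1$ that vanishes on $U$ and on the rest of $F$. Then $\varphi(M)=\Z$ and $\varphi(L)=\frac12+\Z$, and $x$ and $y$ are the only points of $A$ outside $H:=\ker\varphi$. Put $u:=(x+y)/2$ and
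\[A':=(A\cap H)\cup\{u\},\qquad M':=(M\cap H)+\Z u,\qquad L'':=\big((L-\tfrac x2)\cap H\big)+\Z u.\]
Then $L''$ is a coset of $M'$ with $2L''\subseteq M'$. The configuration $A'$ is not Cayley, because a linear form on $H$ extends to $V$ with equal values at $x$, $y$ and $u$.

For $a'\in L''$, one of the points $a'+\frac x2$ and $a'+\frac y2$ lies in $L$. If $a'$ is interior to $\cone(A')$, then both are interior to $\cone(A)$. So $L''$ is high for $\cone(A')$. Induction gives a tower $T'$ in $H$, and the bipyramid over $T'$ at $u$ with apex $x$ has the required properties.

\smallskip
\emph{Case 2: no two single elements of $F$ are merged with each other.} Then every merged cluster contains $*$. So $F=\{o_1,\dots,o_\delta,r\}$, where $*$ is merged with $o_1$, the result with $o_2$, and so on. Thus
\[k_{o_i}=-2^{i-1},\quad\chi_{o_i}=2^{i-1}\chi_*,\quad\alpha_{o_i}=2^{i-1}\alpha_*+\tfrac12,\qquad k_r=2^\delta,\quad\chi_r=-2^\delta\chi_*,\quad\alpha_r=-2^\delta\alpha_*.\]
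Represent the points of $M$ with coefficient sum $0$ on $F$, and those of $L$ with coefficient sum $\delta/2$. These relations then give
\begin{equation}\label{eq:lattices}
M\subseteq\Lambda+\Z F,\qquad L\subseteq L'+\tfrac12(o_1+\dots+o_\delta)+\Z F.
\end{equation}

Let $A'\subset\Lambda$ consist of $G$ and all points $\mu+\sum_{j=1}^{2^\delta}(b_j-r)$ with $b_j\in A_r$. Then $\cone(A')=\cone(G\cup\Omega)$, and $L'$ is high for this cone by \eqref{eq:Lprime}. Suppose that a linear form $z$ takes exactly the values $0$ and $1$ on $A'$. It vanishes on $W_r$, because $\mu+j(b-r)\in A'$ for $j=0,1,2$ and $b\in A_r$. Then $z\circ\pi$ shows that $A$ is Cayley. So $A'$ is not Cayley, and induction gives a tower $T'$ in $U$.

Put $u_0:=\mu$ and $u_i:=(u_{i-1}+o_i)/2$, so that $u_\delta=r$. Let $T$ arise from $T'$ by taking, for $i=1,\dots,\delta$, the pyramid at $u_{i-1}$ with apex $o_i$. Every $b\in A_r$ is a convex combination of $\mu+2^\delta(b-r)\in T'$ and the $o_i$, so $A\subset T$. The other two inclusions follow from \eqref{eq:lattices}.
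\end{proof}

\section{Classification of thin polytopes in dimension $4$}\label{sec:4d}

We recall the classification of hollow lattice $3$-polytopes \cite{AWW,AKW}, see \cite[Theorem~4.8]{BKN}. Such a polytope has a lattice projection onto $\Delta_1$ or onto $2\Delta_2$, or it is contained in one of twelve explicit maximal hollow polytopes.

\begin{thm}\label{thm:4d}
A four-dimensional lattice polytope $P$ is thin if and only if at least one of the following holds:
\begin{enumerate}
\item $P$ is a lattice pyramid;
\item $P$ has a lattice projection onto $\Delta_2$ or onto the lattice pyramid over $2\Delta_2$;
\item $P$ is a Cayley sum of two lattice polytopes whose Minkowski sum is contained in one of the twelve maximal hollow $3$-polytopes;
\item $P\preceq\widehat T_i$ for one of the eight polytopes $\widehat T_1,\dots,\widehat T_8$ of Example~\ref{ex:list}.
\end{enumerate}
\end{thm}

Items (3) and (4) cover only finitely many polytopes, and the polytopes in (1)--(3) have lattice width one.

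\begin{cor}\label{cor:4d}
Let $P$ be a thin $4$-polytope.
\begin{enumerate}
\item If $P$ has lattice width at least two, then it has width two and lattice volume at most $16$. The maximal such polytopes with respect to $\preceq$ are exactly $\widehat T_1,\dots,\widehat T_8$.
\item $P$ is trivially thin, a lattice pyramid, or a non-spanning pyramid of height two. In particular, $P$ is trivially thin or a join, and if it is spanning, it is trivially thin or a free join.
\end{enumerate}
\end{cor}

Part (2) will follow from the proof of the theorem. We begin with a numerical criterion, the analogue of \cite[Corollary~4.7]{BKN}.

\begin{lem}\label{lem:numerical}
A hollow lattice $4$-polytope $P$ satisfies $|\intr_\Z(2P)|\ge\sum_{F\text{ facet}}|\intr_\Z(F)|$, with equality if and only if $P$ is thin.
\end{lem}

\begin{proof}
By Ehrhart reciprocity, $h^*_3=|\intr_\Z(2P)|$. In Theorem~\ref{thm:facts}(2), only $P$ and its facets contribute to $t^3$. So the difference of the two sides is $\ell^*_3=\ell^*_2$.
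\end{proof}

\begin{lem}\label{lem:widthone}
A four-dimensional Cayley sum of $P_0,P_1\subset\R^3$ is thin if and only if one of the $P_i$ is a point or $P_0+P_1$ is hollow.
\end{lem}

\begin{proof}
Let $I_i$ be the set of lattice points in the interior of $P_i$ with respect to $\R^3$. By Lemma~\ref{lem:numerical}, thinness means $|\intr_\Z(P_0+P_1)|=|I_0|+|I_1|$. If $I_0\ne\emptyset$ and $P_1$ is not a point, the left side is at least
\[|I_0+(P_1\cap\Z^3)|\ge|I_0|+|P_1\cap\Z^3|-1>|I_0|+|I_1|.\]
The same holds with the indices exchanged, and the claim follows.
\end{proof}

In the next two lemmas, $P$ is a thin $4$-polytope of lattice width at least two such that $A:=A_P$ is Cayley. Then $\Z A$ is a proper sublattice of $M:=\Z^5$.

Let $\sigma\subseteq P$ be an empty $4$-simplex. By Theorem~\ref{thm:facts}, it is a lattice pyramid over an empty tetrahedron $\Delta$, its \emph{base}. The lattice volume $N$ of $\Delta$ is a multiple of $|M/\Z A|$. By White's theorem \cite{Whi}, the group of $\Delta$ is generated by some $g=(a,-a,1,-1)/N$ with $a$ coprime to $N$. So $\Delta$ is not thin, and it lies in the boundary of $P$. Let $\lambda_\sigma$ be the integral form that is $0$ on $\Delta$ and $1$ at the apex. It is nonnegative on $P$. Since $P$ has width at least two, it takes a value greater than $1$ on $A$.

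\begin{lem}\label{lem:index}
We have $N=|M/\Z A|=2$, so the vertices of $\sigma$ form a basis of $\Z A$. Every nonzero value of $\lambda_\sigma$ on $A$ is a power of two.
\end{lem}

\begin{proof}
Let $b\in A$ with $k:=\lambda_\sigma(b)\ge2$. The simplex $\conv(\Delta,b)$ is thin. In its group, the elements with $b$-coordinate $j/k\notin\Z$ form a coset of $\langle g\rangle$. Each element of this coset has a zero among its four $\Delta$-coordinates, and each of these coordinates vanishes at most once on the coset. Hence $N\le4$.

For a prime $p$ dividing $k$, take an element $\gamma$ with $b$-coordinate $1/p$. Then $p\gamma\in\langle g\rangle$ has a zero $\Delta$-coordinate, so $p\gamma=0$. As $\gamma+g$ also has a zero coordinate, some coordinate of $\gamma$ has order $N$. Thus $N=p$. So $N=|M/\Z A|\in\{2,3\}$, and $k$ is a power of $N$. It remains to exclude $N=3$.

Let $N=3$, and let $\gamma$ have $b$-coordinate $1/k$. At least three $\Delta$-coordinates of $\gamma$ lie in $\frac13\Z$, so they vanish for $3\gamma$. Then at most two elements of the coset of $3\gamma$ have a zero $\Delta$-coordinate, which forces $k=3$. Now all coordinates of $\gamma$ lie in $\frac13\Z$, and the three elements of its coset have four zeros in total. One element has exactly two zeros, so its other coordinates all equal $\frac13$. The two $\Delta$-coordinates among these must vanish at different elements of the coset. We have shown, for all $\sigma$ and $b\in A$:

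\smallskip
$(\dagger)$ If $\lambda_\sigma(b)\ge2$, then $\lambda_\sigma(b)=3$, and $(b+x+y)/3\in A$ for two vertices $x,y$ of the base with $g_x=-g_y$.
\smallskip

Fix one such triple and call it $b_1,b_2,b_3$. Let $v',v''$ be the other vertices of the base. We may order them so that the group of the simplex $\conv(b_1,b_2,b_3,v',v'')$ is generated by $(1,1,1,0,0)/3$ and $(0,1,-1,1,-1)/3$. Let $\xi=(\xi_1,\xi_2,\xi_3)$ be the first three barycentric coordinates.

With indices modulo $3$, the facet opposite $b_i$ is an empty tetrahedron. Its group is generated by $(1,-1,1,-1)/3$ on $b_{i+1},b_{i+2},v',v''$. Together with $(b_1+b_2+b_3)/3$ it spans an empty simplex $\sigma_i$ with $\lambda_{\sigma_i}=3\xi_i$. On $\Z A$ the $\xi_i$ are congruent modulo $\Z$. By $(\dagger)$, on $A$ we have $\xi\in\{0,1\}^3$ or $\xi=(\frac13,\frac13,\frac13)$.

The form $\xi_1+\xi_2+\xi_3$ is integral on $M$, so it is at least $2$ at some $e\in A$. Up to a cyclic shift there are two cases. If $\xi(e)=(1,1,0)$, then $(\dagger)$ for $\sigma_1$ gives $(e+b_3+v')/3\in A$, and for $\sigma_2$ it gives $(e+b_3+v'')/3\in A$. This is impossible, since the edge between $v'$ and $v''$ is primitive. If $\xi(e)=(1,1,1)$, then $(\dagger)$ gives $(e+v'+v'')/3\in A$. This point is in the relative interior of a triangle spanning the plane $\xi_1=\xi_2=\xi_3$, and the $b_i$ surround that plane. So it is interior to $P$, which is impossible.
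\end{proof}

\begin{lem}\label{lem:pyramid}
The polytope $P$ is a pyramid of height two, and $P\preceq\widehat T_i$ for some $i$.
\end{lem}

\begin{proof}
Fix $g\in M\setminus\Z A$. By Lemma~\ref{lem:index}, for every empty $4$-simplex in $P$, the sum of the vertices of its base is congruent to $2g$ modulo $2\Z A$. Let $z$ be a form that takes the values $0$ and $1$ on $A$, with level sets $A_0$ and $A_1$ and convex hulls $P_0$ and $P_1$. As $P$ has width at least two, $z(g)\in\frac12+\Z$. So every base has an odd number of vertices in each $A_i$.

There is no partition of $A$ into three non-empty parts whose indicator functions are linear forms. Indeed, these three forms would take values in $\frac12+\Z$ at $g$, although their sum is $\hgt$.

In the lattice $\Z A$ the polytope $P$ is thin of width one. By Lemma~\ref{lem:widthone}, some $P_i$ is a point or $P_0+P_1$ is hollow with respect to $\Z A$. Assume $\dim P_0\le\dim P_1$.

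\smallskip
\emph{Suppose that $\dim P_0\ge2$.} Triangulate $P$ into empty simplices. By the Cayley trick, the coefficient of $s^it^{3-i}$ in the volume of $sP_0+tP_1$ comes from the simplices with $i+1$ vertices in $A_0$. It is positive for $i=1,2$. The triangulation is connected through common facets, so it contains adjacent simplices
\[\sigma=\{p,p',r,r',r''\},\qquad\sigma'=\{p,p',p'',r,r'\},\]
where the letters $p$ denote points of $A_0$ and the letters $r$ points of $A_1$. We choose the names so that the bases are $\{p,r,r',r''\}$ and $\{p,p',p'',r\}$. Then $p''+r''\equiv p'+r'$ modulo $2\Z A$. Both simplices are bases of $\Z A$ and lie on opposite sides of their common facet. Hence
\[p''+r''=(1-i)p+ip'+(1-j)r+jr'\]
with odd integers $i$ and $j$. Here $i=\lambda_\sigma(p'')$ and $j=\lambda_{\sigma'}(r'')$, so $i=j=1$ by Lemma~\ref{lem:index}.

Put $w:=p''-p'=r'-r''$. The lattice point $p'+r'$ lies on the boundary of $P_0+P_1$, and so do the points $p'+r'\pm w$. A supporting form at $p'+r'$ vanishes on $w$. Up to constants on $P_0$ and $P_1$, it therefore equals $s\lambda_\sigma+t\lambda_{\sigma'}$ with $(s,t)\ne0$. Its maximum on $P_0$ is the value $s$ at $p'$, and its maximum on $P_1$ is the value $t$ at $r'$. It vanishes at $p$ and $r$, so $s,t\ge0$. Both $\lambda_\sigma$ and $\lambda_{\sigma'}$ are nonnegative on $A$ and take a value at least $2$. This gives $2\max(s,t)\le\max(s,t)$, a contradiction.

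\smallskip
\emph{Suppose that $\dim P_0=1$.} Let $p,p+w\in A_0$ be neighboring points. Let $\Pi$ be the polygon obtained by projecting $P_1$ along $w$, in the image of $\Z A$. If $\Pi$ has an interior lattice point, then the fiber of the hollow polytope $P_0+P_1$ over it has length at most one. This forces $|A_0|=2$ and $\dim P_1=2$, which gives a partition of $A$ into three parts as above. If $\Pi$ has width one, we also get such a partition. The only remaining hollow polygon is $\Pi\cong2\Delta_2$.

Let $r,r'\in A_1$ lie over two vertices of $\Pi$. If no point of $A_1$ lies over their midpoint, then $p,p+w,r,r'$ span an empty tetrahedron. It extends to an empty $4$-simplex, so these four points are part of a basis of $\Z A$. But they are linearly dependent modulo $2$. Hence all six lattice points of $\Pi$ come from $A_1$. They represent all four classes modulo $2$, so $2g\equiv p+\epsilon w+r$ modulo $2\Z A$ for some $r\in A_1$ and $\epsilon\in\{0,1\}$. Then $(p+\epsilon w+r)/2$ is a lattice point of $P$ outside $\Z A$, a contradiction.

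\smallskip
\emph{So $A_0=\{o\}$ is a point}, and $P$ is a pyramid of height two over $P_1$. Let $U:=\lin(A_1)$. Then $M\cap U=\Z A_1$, and $L:=\{y\in U: y+\frac o2\in M\}$ is a coset of $\Z A_1$ with $2L\subseteq\Z A_1$. All facets other than $P_1$ are hollow, and $o+\intr_\Z(P_1)\subseteq\intr_\Z(2P)$. By Lemma~\ref{lem:numerical}, the polytope $2P$ has no further interior lattice points. So $L$ contains no interior point of $\cone(A_1)$ of height $\frac32$, and hence it is high.

The configuration $A_1$ is not Cayley, since otherwise $A$ has a partition into three parts. Theorem~\ref{thm:coset} gives a three-dimensional tower $T\supseteq P_1$ with $M\subseteq M_T+\Z\frac{\tau_T+o}{2}$. In this lattice, $\conv(T,o)$ is one of the $\widehat T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4d} and Corollary~\ref{cor:4d}]
Lattice pyramids are thin. The polytopes in (2) and (3) have codegree at least $3$, so they are trivially thin. By Proposition~\ref{prop:tower}, neither $\widehat T_i$ nor $2\widehat T_i$ has an interior lattice point with odd last coordinate. So $\widehat T_i$ is hollow, and $|\intr_\Z(2\widehat T_i)|=|\intr_\Z(T_i)|$. By Lemma~\ref{lem:numerical} it is thin, and so are all polytopes in (4).

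Conversely, let $P$ be thin. Suppose first that $P$ has width one and is not a lattice pyramid. By Lemma~\ref{lem:widthone}, it is a Cayley sum of $P_0$ and $P_1$ with $P_0+P_1$ hollow. If $P_0+P_1$ projects onto $\Delta_1$, then $P$ projects onto $\Delta_2$. If $P_0+P_1$ projects onto $2\Delta_2$, the summands project either onto two copies of $\Delta_2$ or onto $2\Delta_2$ and a point. This gives (2). Otherwise (3) holds.

Now let $P$ have width at least two. If $A_P$ is not Cayley, then by Theorem~\ref{thm:main} it is trivially thin and $P\preceq T$ for a balanced tower $T$. By Example~\ref{ex:list}, this gives (4). If $A_P$ is Cayley, then $P$ is not spanning, and Lemma~\ref{lem:pyramid} gives (4). The eight polytopes are maximal because they are pairwise non-isomorphic and have equal volumes.
\end{proof}

\begin{rmk}
The simplices among the eight polytopes are $\widehat T_1$, $\widehat T_3$, $\widehat T_7$ and $\widehat T_8$. This agrees with \cite{Kur}, where exactly four thin $4$-simplices of width two were found, all of lattice volume $16$.
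\end{rmk}

\end{document}
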